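\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\title{A short existence proof for the third self-similar\\
Yang--Mills profile in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Bizo\'n~\cite{B} has shown that in each even dimension $d\ge12$ the
spherically symmetric $SO(d)$ Yang--Mills equation has a smooth
self-similar profile other than the two explicit ones. We give a simpler
proof of this theorem, with the same localization of the shooting
parameter. Repeated differentiation removes the light-cone singularity
from the profile equation, and it brings the linearized equation to a
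form in which Sturm comparison applies. Neither matched asymptotics nor
computer algebra is needed. The method also proves that a second profile
exists in $d=10$, as predicted formally in~\cite{B}.
\end{abstract}

\section{Introduction}\label{sec:intro}

In five or more space dimensions, a smooth Yang--Mills field can become
singular in finite time by shrinking self-similarly. For the gauge group
$SO(d)$ and the spherically symmetric magnetic ansatz in $d+1$
dimensions, the field is described by one function $\phi(t,r)$, which
obeys
\[
\phi_{tt}=\phi_{rr}+\frac{d-3}{r}\phi_r+\frac{d-2}{r^2}\phi(1-\phi^2).
\]
The self-similar solutions are $\phi=u(y)$, with $y=r/(T-t)$ and
\begin{equation}\label{eq:profile}
y^2(1-y^2)u''+\bigl((d-3)y-2y^3\bigr)u'+(d-2)u(1-u^2)=0.
\end{equation}
One looks for nonconstant profiles $u$ that are smooth from the origin
$y=0$ up to and including the light cone $y=1$. We do not distinguish
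between $u$ and $-u$.

Apart from textbook ODE theory, we use two known facts. The first is the
routine local theory at the origin \cite[Sec.~II]{BGW}. For each real
$a$, equation~\eqref{eq:profile} has a unique solution
\begin{equation}\label{eq:origin}
u(y;a)=1-ay^2+O(y^4)
\end{equation}
analytic near $y=0$. It is even in $y$ and jointly analytic in $(y,a)$.
We call $a$ the shooting parameter. The second fact is that
\eqref{eq:profile} has the rational solutions~\cite{BB,BGW}
\begin{equation}\label{eq:explicit}
u_\pm(y)=1-\frac{\alpha_\pm y^2}{y^2+\beta_\pm},\qquad
\alpha_\pm=2\pm\frac{2R}{3(d-2)},\qquad
\beta_\pm=\frac{2(d-4)\pm R}{3},
\end{equation}
where $R=\sqrt{3(d-2)(d-4)}$. Here $\beta_+>0$ for $d\ge5$ and
$\beta_->0$ for $d\ge11$. The shooting parameters are
$a_\pm=\alpha_\pm/\beta_\pm$, and $0<a_+<a_-$ for $d\ge11$.

The search for further profiles takes different forms in odd and even
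dimensions, because the condition for smoothness at $y=1$ depends on the
parity of $d$~\cite{CST}.

\paragraph{Odd dimensions.}
For odd $d\ge11$, Bizo\'n, Glogi\'c, and Wasserman~\cite{BGW} put the
smooth profiles in one-to-one correspondence with the roots in $(0,1)$
of a polynomial in $u(1)^2$. Bizo\'n and Kluszczy\'nski~\cite{BK} then
showed that there are at least three such roots.

\paragraph{Even dimensions.}
From now on $d=2m$ with an integer $m\ge5$, and
\[
\rho=m-\tfrac32,\qquad \nu=\sqrt{m^2-6m+6},\qquad
\varepsilon_m=(-1)^{m-1}.
\]
The obstruction to smoothness is now a term proportional to
$(1-y)^\rho$. Bizo\'n~\cite{B} obtained a third profile for $m\ge6$ by
showing that the amplitude of this term changes sign away from $a_\pm$.
His proof, the only one known to us, has three technical parts. The
amplitude is defined by constructing the general singular solution at
$y=1$. Its sign for large $a$ is found by matching an inner and an outer
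approximation. Its slopes at $a_\pm$ are found from estimates on the
Taylor coefficients of a Heun function, which for $m=6,7,8$ start from a
machine computation of the coefficients up to order $66$.

We keep the sign-change strategy of~\cite{B} and replace all three parts.
As in~\cite{BGW,BK}, put $x=1/y$ and $v(x)=u(y)$, so that
\begin{equation}\label{eq:v}
(x^2-1)v''-(2m-5)xv'+(2m-2)v(1-v^2)=0 .
\end{equation}
Differentiate this equation $m-2$ times, and set $x=\cosh\tau$ and
$z(\tau)=v^{(m-2)}(\cosh\tau)$. With dots denoting $\tau$-derivatives,
the result is
\begin{equation}\label{eq:z}
\ddot z=\nu^2z+(2m-2)\,(v^3)^{(m-2)} .
\end{equation}
This is the classical use of $(\sinh\tau)^{-1}\partial_\tau$ to shift
the dimension of a radial equation. Equation~\eqref{eq:z} has no
singularity at the light cone $\tau=0$, and smoothness there becomes a
Neumann condition. More precisely, Theorem~\ref{thm:cone} shows that
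\begin{equation}\label{eq:B}
B(a):=\dot z(0)=\lim_{x\to1^+}\sqrt{x^2-1}\;v^{(m-1)}(x;a)
\end{equation}
is an analytic function of $a>0$ whose zeros are exactly the parameters
of smooth profiles. Up to a positive constant, $B$ is the amplitude
of~\cite{B}. The existence theorem follows from two sets of signs.
\begin{itemize}
\item For large $a$, the sign of $B(a)$ is $\varepsilon_m$. For $m\ge6$
the reason is that $z$, suitably normalized, tends to a multiple of
$e^{-\nu\tau}$.
\item The slope $B'(a_+)$ has sign $\varepsilon_m$. The slope $B'(a_-)$
has sign $\varepsilon_m$ for $m=6,7,8$ and $-\varepsilon_m$ for $m\ge9$.
One explicit comparison function separates these two ranges of $m$,
through the sign of a quadratic polynomial.
\end{itemize}
Sections~\ref{sec:large} and~\ref{sec:slopes} establish these signs, and
the latter ends with the existence theorem. The properties of $B$ are
proved in \ref{app:cone}, and the quadratic is examined in \ref{app:P}.
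Section~\ref{sec:ten} serves only the additional result for $d=10$.

\section{The sign of $B$ for large $a$}\label{sec:large}

We show that for every $m\ge5$
\begin{equation}\label{eq:large}
\sgn B(a)=\varepsilon_m\qquad\text{for all sufficiently large }a.
\end{equation}
It suffices to prove this along a subsequence of any given sequence
$a\to\infty$. By Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:bounds}
0<xv'<2v,\qquad v<\frac{x}{\sqrt{2a}}\qquad(x>1).
\end{equation}
Put $\delta=v(2;a)$ and $\hat v=v/\delta$. Then $\delta\to0$,
$\hat v(2)=1$, and $0<\hat v'(2)<1$. We pass to a subsequence along which
$\hat v'(2)$ converges. The function $\hat v$ satisfies~\eqref{eq:v} with
a factor $\delta^2$ in front of the cubic term. It therefore converges
with all derivatives, locally uniformly in $x>1$, to a solution of
\begin{equation}\label{eq:F}
(x^2-1)F''-(2m-5)xF'+(2m-2)F=0,\qquad F(2)=1.
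\end{equation}
The same scaling applies to the first-order form~\eqref{eq:system}
of~\eqref{eq:z}, which is regular at $\tau=0$ and becomes linear for
$\delta=0$. Continuous dependence for that system shows that
$\hat v,\dots,\hat v^{(m-2)}$ converge uniformly on $[1,2]$ and that
\begin{equation}\label{eq:limit}
\frac{B(a)}{\delta}\longrightarrow\dot Z(0),\qquad\text{where}\quad
Z(\tau)=F^{(m-2)}(\cosh\tau),\quad \ddot Z=\nu^2Z .
\end{equation}

To identify $F$, note that $0\le xF'\le2F$, so $1\le F\le x^2/4$ for
$x\ge2$. The growth exponents of~\eqref{eq:F} at the regular singular
point $x=\infty$ are the roots
\[
k=m-2-\nu,\qquad \ell=m-2+\nu
\]
of $\lambda^2-(2m-4)\lambda+2m-2$. Since $\ell>2$, the bound on $F$
leaves only the Frobenius solution with the smaller exponent:
\begin{equation}\label{eq:Ftail}
F(x)=Cx^k\bigl(1+c_1x^{-2}+c_2x^{-4}+\cdots\bigr),\qquad C>0 .
\end{equation}
The series converges for large $x$.

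\subsection{Dimensions $d\ge12$}

The indicial polynomial equals $3$ at $\lambda=1$ and $10-2m<0$ at
$\lambda=2$, so $1<k<2$. By~\eqref{eq:Ftail},
\[
F^{(m-2)}(x)\sim C\,k(k-1)\cdots(k-m+3)\,x^{-\nu}\qquad(x\to\infty),
\]
and exactly $m-4$ of the factors are negative. Thus $Z$ decays, and
$Z=Z(0)e^{-\nu\tau}$ with $\sgn Z(0)=(-1)^m$. Hence
$\dot Z(0)=-\nu Z(0)$ has sign $\varepsilon_m$, and \eqref{eq:limit}
gives~\eqref{eq:large}.

\subsection{The borderline dimension $d=10$}\label{sec:ten}

For $m=5$ we have $k=2$ and $Z=0$, so the cubic term decides the sign.
Equation~\eqref{eq:z} reads $\ddot z-z=8(v^3)'''$, that is,
\[
\frac{d}{d\tau}\bigl(\dot z\cosh\tau-z\sinh\tau\bigr)
=8\,(v^3)'''\cosh\tau .
\]
For fixed $a$, both $z$ and $\dot z$ are $O(x^{-5})$ at infinity,
by~\eqref{eq:origin}. Therefore
\[
B(a)=-8\int_1^\infty\eta\,(v^3)'''\,dx,\qquad
\eta(x)=(1-x^{-2})^{-1/2}.
\]
The interval $[1,2]$ contributes $O(\delta^3)$. On $[2,\infty)$ we
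integrate by parts three times. The boundary terms vanish at infinity
and are $O(\delta^3)$ at $x=2$. The series
$\eta=1+\frac12x^{-2}+\cdots$ has positive coefficients, so
$\eta'''\le-12x^{-5}$ and
\[
\frac{B(a)}{\delta^3}=O(1)+8\int_2^\infty\eta'''\hat v^3\,dx
\le O(1)-96\int_2^\infty x^{-5}\hat v^3\,dx .
\]
Since $\hat v\to F$ and $F\sim Cx^2$, the last integral tends to
$+\infty$ by Fatou's lemma. So $B(a)<0$ for large $a$. As
$\varepsilon_5=+1$, the sign in this dimension is opposite to the one
found for $m\ge6$, and the complete statement, which
replaces~\eqref{eq:large} when $m=5$, is
\begin{equation}\label{eq:largeall}
\sgn B(a)=
\begin{cases}
\varepsilon_m,&m\ge6,\\
-\varepsilon_5=-1,&m=5,
\end{cases}
\qquad\text{for all sufficiently large }a.
\end{equation}
In other words, the rule $\sgn B=\varepsilon_m$ stated above and in the
introduction holds for $m\ge6$ only. We use~\eqref{eq:largeall} from now
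on.

\section{Crossing directions and the third profile}\label{sec:slopes}

Fix one of the explicit profiles, with $m\ge5$ for $u_+$ and $m\ge6$ for
$u_-$, and drop the subscript on $\alpha$ and $\beta$. The function
$w=\partial_av|_{a=a_\pm}=-x^{-2}+O(x^{-4})$ solves
\begin{equation}\label{eq:w}
Lw:=(x^2-1)w''-(2m-5)xw'+(2m-2)(1-3v^2)w=0 .
\end{equation}
At $x=1$ this linear equation has the exponents $0$ and
$\rho\notin\mathbb Z$, so $w=w_{\rm an}+c\,(x-1)^\rho g$. Here and below,
the subscript ``an'' marks a function analytic at the light cone, and $g$
stands for any such function that equals $1$ there.
Theorem~\ref{thm:cone} allows us to differentiate~\eqref{eq:B} with
respect to $a$, which gives
\begin{equation}\label{eq:slope}
B'(a_\pm)=\lim_{x\to1^+}\sqrt{x^2-1}\;w^{(m-1)}
=\sqrt2\,\rho(\rho-1)\cdots\tfrac12\;c .
\end{equation}

\subsection{Differentiating the linearized equation}

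Following~\cite{B}, we write
\[
A=1+\beta>1,\qquad \xi=\frac{A}{1+\beta x^2},\qquad
w=-\frac\beta A\,\xi f(\xi).
\]
The origin is now $\xi=0$ and the light cone is $\xi=1$. The function $f$
is analytic on $[0,1)$, and $f=\sum_{n\ge0}f_n\xi^n$ near $0$, with
$f_0=1$. We shall use the constants
\begin{equation}\label{eq:S}
\mu=m+\frac32,\qquad S_0=\frac{15A+2m+11}{6},\qquad
S_1=\frac{5(2m+5-3A)}{9},\qquad \Delta=S_1-S_0 .
\end{equation}

By~\eqref{eq:explicit}, we have $v=1-\alpha\xi/A$ and
\[
3A=4m-5\pm R,\qquad (m-1)\alpha^2=4A,\qquad 3(m-1)\alpha=3A+2m-1.
\]
The three terms of $L$ are thus given by
\begin{align*}
(x^2-1)\partial_x^2\,\xi^j&=2j(1-\xi)\bigl(2j+1-2(j+1)\xi/A\bigr)\xi^j,\\
x\partial_x\,\xi^j&=-2j(1-\xi/A)\xi^j,\\
(2m-2)(1-3v^2)&=-4(m-1)+4(3A+2m-1)\xi/A-24\xi^2/A .
\end{align*}
Collecting powers of $\xi$ in $Lw=0$, we recover the recurrence
of~\cite{B}:
\begin{equation}\label{eq:rec}
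A(n+1)(n+m+1)f_{n+1}-T_nf_n+(n+3)(n-2)f_{n-1}=0\qquad(n\ge0),
\end{equation}
where $f_{-1}=0$ and $T_n=(A+1)(n-2)(n-3)+3S_0(n-1)$. Its first two steps
give
\[
f_2=\frac{(A-1)(2m-1-3A)}{2A^2(m+1)(m+2)}.
\]
Since $2m-1-3A=4-2m\mp R$ and $R>2m-4$, we have $\sgn f_2=\mp1$ for
$u_\pm$.

The last term of~\eqref{eq:rec} vanishes at $n=2$, so the equations with
$n\ge2$ do not involve $f_0$ or $f_1$. We remove these two coefficients
by differentiation, setting
\begin{equation}\label{eq:K}
K(\xi)=\frac{1}{(m+2)!\,f_2}\,\frac{d^{m+2}}{d\xi^{m+2}}\bigl(\xi^mf\bigr)
=\sum_{j\ge0}K_j\xi^j,\qquad
K_j=\binom{j+m+2}{j}\frac{f_{j+2}}{f_2}.
\end{equation}
This is an integer-order case of the Euler transformation between Heun
equations~\cite{KS,T}, and we verify it directly.
Multiplying~\eqref{eq:rec} at $n=j+2$ by $\binom{j+m+2}{j}/f_2$ gives,
with $K_{-1}=0$,
\[
A(j+1)(j+3)K_{j+1}-\bigl[(A+1)j(j-1)+3S_0(j+1)\bigr]K_j
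+(j+5)(j+m+2)K_{j-1}=0 .
\]
The left side is the coefficient of $\xi^j$ in
\[
\xi(1-\xi)(A-\xi)K''+\bigl[3A-3S_0\xi+(m+10)\xi^2\bigr]K'
+\bigl[6(m+3)\xi-3S_0\bigr]K .
\]
By analyticity, this expression vanishes on all of $[0,1)$. In partial
fractions,
\begin{equation}\label{eq:H}
HK:=K''+\left(\frac3\xi-\frac{9}{2(1-\xi)}-\frac{\mu+1}{A-\xi}\right)K'
+\frac1{A-\xi}\left(\frac{9S_1}{2(1-\xi)}-\frac{3S_0}{\xi}\right)K=0,
\end{equation}
with $K(0)=1$.

Near the light cone, $1-\xi$ is $x-1$ times a positive analytic function.
The derivative of order $m+2$ of $(1-\xi)^\rho$ is
$(-1)^m\rho(\rho-1)\cdots(-\frac52)\,(1-\xi)^{-7/2}$. Three factors of
the product are negative, so the whole coefficient has sign
$\varepsilon_m$. Taking into account~\eqref{eq:slope}, the minus sign in
the definition of $f$, and the sign of $f_2$, we obtain
\begin{equation}\label{eq:gamma}
K=K_{\rm an}+\gamma\,(1-\xi)^{-7/2}g,\qquad
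\sgn B'(a_\pm)=\pm\varepsilon_m\sgn\gamma .
\end{equation}

\subsection{Sturm comparison}

For a function $\psi$ smooth on $[0,1]$, let
\[
W=\omega\,(\psi K'-\psi'K),\qquad
\omega=\xi^3(1-\xi)^{9/2}(A-\xi)^{\mu+1}.
\]
Equations~\eqref{eq:H} and~\eqref{eq:gamma} give
\begin{equation}\label{eq:W}
W'=-\omega K\,H\psi,\qquad W(0)=0,\qquad
W(1^-)=\tfrac72(A-1)^{\mu+1}\psi(1)\,\gamma .
\end{equation}
Sturm's argument takes the following form.

\begin{lemma}\label{lem:sturm}
Let $0\le s<s'\le1$, where $s=0$ or $K(s)=0$, and let $\sigma$ be the
sign of $K$ just to the right of $s$. If $\psi>0$ and $H\psi<0$ on
$(s,s')$, then $K$ has no zero in $(s,s')$. If in addition $s'=1$ and
$\psi(1)>0$, then $\sgn\gamma=\sigma$.
\end{lemma}

\begin{proof}
We have $\sigma W(s)\ge0$. As long as $\sigma K>0$, the function
$\sigma W$ is strictly increasing, hence positive. Then $\sigma K/\psi$
increases too, because its derivative is $\sigma W/(\omega\psi^2)$. So
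$K$ cannot reach zero in $(s,s')$. If $s'=1$, then $\sigma W(1^-)>0$, and
\eqref{eq:W} gives the sign of $\gamma$.
\end{proof}

If $\psi'/\psi=S(\xi)/(A-\xi)$ for some function $S$, then
\eqref{eq:H} gives
\begin{equation}\label{eq:riccati}
(A-\xi)\frac{H\psi}{\psi}
=S'+3\,\frac{S-S_0}{\xi}+\frac92\,\frac{S_1-S}{1-\xi}
-\frac{S(\mu-S)}{A-\xi}.
\end{equation}
The linear choice $S=S_0+\Delta\xi$ removes the poles at both endpoints.
The corresponding function is
$\psi_0=e^{-\Delta\xi}(A-\xi)^{-S_0-A\Delta}$, and it satisfies
\begin{equation}\label{eq:P}
H\psi_0=-\frac{P(\xi)}{(A-\xi)^2}\,\psi_0,\qquad
P(\xi)=(S_0+\Delta\xi)(\mu-S_0-\Delta\xi)-\frac{17}2\,\Delta\,(A-\xi).
\end{equation}
In \ref{app:P} we check that for $u_-$
\begin{align}
&P>0\ \text{on }[0,1] &&(m\ge9),\label{eq:high}\\
&P<0\ \text{on }[0,1],\qquad \mu-S_0<A,\qquad S_1<\mu
&&(m=6,7,8).\label{eq:low}
\end{align}

\paragraph{The profile $u_+$.}
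Here $3A>2m+5$, so $S_1<0<S_0$. Lemma~\ref{lem:sturm} applies on $(0,1)$
with $\psi=1$, and $\gamma>0$.

\paragraph{The profile $u_-$ for $m\ge9$.}
By~\eqref{eq:high}, the lemma applies on $(0,1)$ with $\psi=\psi_0$, and
again $\gamma>0$.

\paragraph{The profile $u_-$ for $m=6,7,8$.}
We claim that $\gamma<0$. By~\eqref{eq:low} we have $H\psi_0>0$. If $K$
has no zero in $(0,1)$, the claim therefore follows from~\eqref{eq:W}
with $\psi=\psi_0$. Suppose that $K$ has a first zero $\xi_0\in(0,1)$.
The polynomial
\[
D(\xi)=\bigl(3-\tfrac{15}2\xi\bigr)(A-\xi)+(\mu-1)\xi(1-\xi)
\]
has $D(0)=3A$ and $D(1)=-\frac92(A-1)$, so it vanishes at some
$\xi_1\in(0,1)$. Put $\chi=(\xi-\xi_1)(A-\xi)^{-\mu}$. The product rule
and~\eqref{eq:riccati} with $S\equiv\mu$ give
\[
\xi(1-\xi)(A-\xi)\frac{H\chi}{\chi}
=\frac{D(\xi)}{\xi-\xi_1}+3(\mu-S_0)(1-\xi)-\frac92(\mu-S_1)\xi .
\]
The right side is affine in $\xi$. It is less than $3(\mu-S_0-A)$ at
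$\xi=0$ and less than $-\frac92(\mu-S_1)$ at $\xi=1$. By~\eqref{eq:low},
it is negative on $[0,1]$. Lemma~\ref{lem:sturm} on $(0,\xi_1)$ with
$\psi=-\chi$ now shows that $\xi_0\ge\xi_1$. The lemma then applies on
$(\xi_0,1)$ with $\psi=\chi$ and $\sigma=-1$, so $\gamma<0$.

\subsection{The existence theorem}

By~\eqref{eq:largeall} and~\eqref{eq:gamma}, we have proved the following
signs.
\begin{equation}\label{eq:signs}
\begin{array}{c|c|c|c}
m&\sgn B'(a_+)&\sgn B'(a_-)&\sgn B(a)\text{ for large }a\\ \hline
6,7,8&\varepsilon_m&\varepsilon_m&\varepsilon_m\\
\ge9&\varepsilon_m&-\varepsilon_m&\varepsilon_m\\
5&+1& &-1
\end{array}
\end{equation}

\begin{theorem}\label{thm:main}
Let $d=2m$ with an integer $m\ge6$. Up to reflection,
equation~\eqref{eq:profile} has at least three nonconstant solutions
smooth on $[0,1]$, namely $u_+$, $u_-$, and a profile
$u_\star=u(\,\cdot\,;a_\star)$ with
\[
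a_+<a_\star<a_-\quad\text{if }m=6,7,8,\qquad\qquad
a_\star>a_-\quad\text{if }m\ge9.
\]
For $d=10$ it has at least two, namely $u_+$ and a profile with
$a_\star>a_+$.
\end{theorem}

\begin{proof}
The explicit profiles are smooth, so $B$ vanishes at their parameters. We
read off the remaining information from~\eqref{eq:signs}. If $m=6,7,8$,
then $\varepsilon_mB$ is positive just above $a_+$ and negative just
below $a_-$. If $m\ge9$, then $\varepsilon_mB$ is negative just above
$a_-$ and positive for large $a$. If $m=5$, then $B$ is positive just
above $a_+$ and negative for large $a$.

In each case the intermediate value theorem gives a zero $a_\star$ of $B$
in the stated interval, and $u(\,\cdot\,;a_\star)$ is analytic on $[0,1]$
by Theorem~\ref{thm:cone}. By~\eqref{eq:origin}, profiles with different
positive parameters are nonconstant, distinct, and not reflections of
one another.
\end{proof}

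\appendix
\renewcommand{\thesection}{Appendix~\Alph{section}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Continuation to the light cone}\label{app:cone}

Throughout this appendix, $m\ge5$, $a>0$, and $v(x)=u(1/x;a)$. Positivity
and monotonicity of $v$ are known from~\cite{BGW}. We prove the
quantitative version used in Section~\ref{sec:large}.

\begin{lemma}\label{lem:bounds}
The solution $v$ exists for all $x>1$ and satisfies~\eqref{eq:bounds}.
\end{lemma}

\begin{proof}
By~\eqref{eq:origin}, we have $0<xv'<2v$ for large $x$. Let
$(x_0,\infty)$, with $x_0\ge1$, be the largest interval on which $v$
exists and these inequalities hold. On this interval $0<v<1$, and $v/x^2$
is decreasing. In terms of $p=xv'-v(1-v^2)$, equation~\eqref{eq:v} reads
$(x^2-1)v''=(2m-2)p-3xv'$. Hence
\[
p'-\frac{(2m-2)x}{x^2-1}\,p=-3v'\left(\frac{x^2}{x^2-1}-v^2\right)<0 .
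\]
So $(x^2-1)^{1-m}p$ decreases strictly to its limit $0$ at infinity, and
$p>0$.

Suppose that $x_0>1$. Since $v$ and $v'$ are bounded, the solution
continues past $x_0$. The monotonicity properties above give
$0<v(x_0)<1$ and $p(x_0)>0$, hence $v'(x_0)>0$. By maximality,
$q=2v-xv'$ must vanish at $x_0$, with $q'(x_0)\ge0$. At that point,
however, \eqref{eq:v} gives
\[
(x^2-1)v''=(2m-8)v+(2m-2)v^3>2v,
\]
so that $xq'=2v-x^2v''<0$. This contradiction shows that $x_0=1$.

Finally, $v^2/\bigl(x^2(1-v^2)\bigr)$ has logarithmic derivative
$2p/\bigl(xv(1-v^2)\bigr)>0$ and tends to $1/(2a)$ at infinity. Therefore
$v^2<x^2/(2a)$.
\end{proof}

Differentiating~\eqref{eq:v} $j$ times gives
\begin{equation}\label{eq:diff}
(x^2-1)v^{(j+2)}+(2j+5-2m)\,xv^{(j+1)}=N_j,
\end{equation}
where
\[
N_j=\bigl[j(2m-4-j)-(2m-2)\bigr]v^{(j)}+(2m-2)(v^3)^{(j)}
\]
is a polynomial in $v,\dots,v^{(j)}$. The case $j=m-2$ is~\eqref{eq:z}.
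For $\tau>0$, put
\[
V_j=v^{(j)}(\cosh\tau)\quad(0\le j\le m-2),\qquad
V_{m-1}=\sinh\tau\;v^{(m-1)}(\cosh\tau).
\]
Thus $V_{m-2}=z$ and $V_{m-1}=\dot z$. The vector
$V=(V_0,\dots,V_{m-1})$ solves
\begin{equation}\label{eq:system}
\begin{gathered}
\dot V_j=\sinh\tau\;V_{j+1}\quad(0\le j\le m-3),\\
\dot V_{m-2}=V_{m-1},\qquad \dot V_{m-1}=N_{m-2}(V_0,\dots,V_{m-2}),
\end{gathered}
\end{equation}
a system whose right side is entire in $(\tau,V)$.

\begin{theorem}\label{thm:cone}
The function $V(\tau;a)$ extends across $\tau=0$, analytically in
$(\tau,a)$. In particular, $B(a)=V_{m-1}(0;a)$ is analytic for $a>0$. If
$B(a)=0$, then $u(\,\cdot\,;a)$ is analytic on $[0,1]$. If $B(a)\ne0$, it
is not smooth at $y=1$.
\end{theorem}

\begin{proof}
Write~\eqref{eq:diff} as
\[
\bigl((x^2-1)^{j+1-\rho}\,v^{(j+1)}\bigr)'=(x^2-1)^{j-\rho}N_j .
\]
Suppose that $v,\dots,v^{(j)}$ are bounded on $(1,2]$, as is true for
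$j=0$, and integrate from $x$ to $2$. If $j\le m-3$, then
$j-\rho\le-\frac32$. The integral is then
$O\bigl((x-1)^{j+1-\rho}\bigr)$, so $v^{(j+1)}$ is bounded. By induction
we reach $j=m-2$, where $j-\rho=-\frac12$. Now the integral converges, so
$\sqrt{x^2-1}\,v^{(m-1)}$ is bounded.

Thus $V$ stays bounded as $\tau\to0^+$, and it continues across $\tau=0$
as a solution of~\eqref{eq:system}. Its value at a fixed large $\tau$ is
analytic in $a$, so joint analyticity follows from analytic dependence
on initial data.

The system~\eqref{eq:system} is invariant under
$(\tau,V_{m-1})\mapsto(-\tau,-V_{m-1})$, with the other components
unchanged. If $B(a)=0$, uniqueness therefore shows that $V_0$ is even in
$\tau$. Hence $V_0$ is an analytic function of $\tau^2$, and so of
$x=\cosh\tau$, near $x=1$. If $B(a)\ne0$, then $v^{(m-1)}$ is unbounded
at $x=1$.
\end{proof}

\section{The sign of the quadratic}\label{app:P}

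We verify~\eqref{eq:high} and~\eqref{eq:low}. Here $A=(4m-5-R)/3$ with
$R^2=12(m-1)(m-2)$. The leading coefficient of $P$ is $-\Delta^2$, so
\begin{equation}\label{eq:interp}
P(\xi)=(1-\xi)P(0)+\xi P(1)+\Delta^2\xi(1-\xi),
\end{equation}
where
\[
P(0)=S_0(\mu-S_0)-\tfrac{17}2\Delta A,\qquad
P(1)=S_1(\mu-S_1)-\tfrac{17}2\Delta(A-1).
\]
Each row of the following table is obtained from~\eqref{eq:S} and one
square root. The entries are rounded to the last digit shown.
\[
\begin{array}{c|c|c|c|c|c|c|r|r}
m&R^2&\mu&A&S_0&S_1&\Delta&P(0)&P(1)\\ \hline
6&240&7.5&1.1694&6.7567&7.4955&0.7388&-2.32&-1.03\\
7&360&8.5&1.3421&7.5219&8.3187&0.7968&-1.73&-0.81\\
8&504&9.5&1.5167&8.2917&9.1389&0.8471&-0.90&-0.42\\
9&672&10.5&1.6923&9.0642&9.9572&0.8930&0.17&0.15
\end{array}
\]

\paragraph{The cases $m=6,7,8$.}
The table shows that $P(0)<-0.8$, $\Delta^2<0.8$, and $P(1)<0$.
By~\eqref{eq:interp},
\[
P(\xi)\le(1-\xi)\bigl(P(0)+\Delta^2\bigr)+\xi P(1)<0\qquad(0\le\xi\le1).
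\]
It also shows that $\mu-S_0<A$ and $S_1<\mu$. This proves~\eqref{eq:low}.

\paragraph{The cases $m\ge9$.}
Regard $m\ge9$ as a real variable. From $(dR/dm)^2=12+36/R^2$ and
$R^2\ge672$ we get $3.46<dR/dm<3.49$, hence $0.17<dA/dm<0.18$. With
$h=m-9$, the last row of the table and~\eqref{eq:S} then give
\begin{align*}
S_0&>9.06+0.7h,&\mu-S_0&>1.43+0.2h,&\tfrac{17}2\Delta&<7.6+0.6h,\\
S_1&>9.95+0.8h,&\mu-S_1&>0.54+0.17h,&A&<1.7+0.18h .
\end{align*}
Multiplying out, we find
\[
P(0)>0.03+0.4h+0.03h^2,\qquad P(1)>0.05+0.3h+0.02h^2 .
\]
Together with~\eqref{eq:interp}, this proves~\eqref{eq:high}.

\end{document}
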